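\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Worst-case length of regularization paths]{SLOPE and Pairwise Fusion: Worst-Case Length of Regularization Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

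\begin{document}

\begin{abstract}
We study the number of linear pieces in the regularization path of least squares with a clustering penalty and an arbitrary design. A lasso path can visit half of all sign vectors. The corresponding count of patterns for SLOPE, OSCAR and the clustered lasso is factorial in the number $p$ of variables. We show that it is far from being attained: with the standard weights, these paths have at most $(\log p)^{O(p)}$ pieces, whatever the design. For pairwise fusion penalties with weights in $[1,M]$, where $M\geq p^2$, we determine the worst case up to a constant in the exponent: it equals $\exp\Theta(p\log\min\{p,\log M\})$. We also prove that every SLOPE norm with positive weights has a path with at least $(3^p+1)/2$ pieces. The upper bound combines restriction to pattern subspaces with an entropy argument and the spread lemma.
\end{abstract}

\maketitle

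\section{Introduction}

Following the regularization path is a standard way to tune a penalized estimator. The lasso path is piecewise linear and can be computed one piece at a time \citep{LARS}. Each sign vector is visited at most once, and a nonzero sign vector excludes its negative, so there are at most $(3^p+1)/2$ pieces. \citet{MY} proved that this count is attained; see also \citet{GJM} for support vector machines.

Penalties that cluster the coefficients have a much richer set of patterns. Examples are OSCAR \citep{OSCAR}, SLOPE \citep{SLOPE} and the clustered lasso \citep{She}. Their patterns record an ordering of the coefficients, so there are at least $p!$ of them. Exact path algorithms were developed by \citet{TT}, \citet{TN}, \citet{Nomura} and \citet{DT}, and each of them makes at least one step per piece. In the simulations of \citet{Nomura}, the number of steps grows roughly as $p^2$. Polynomial bounds hold for some fusion penalties when the design is the identity \citep{Hocking,BFR}. For a general design, we know of no earlier upper bound below the factorial number of patterns, and of no example with a superexponential number of pieces. It has thus remained open whether the theorem of Mairal and Yu has a factorial analogue for clustering penalties.

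We show that, for the usual weights, it does not. For weighted pairwise fusion, we find the order of the logarithm of the worst-case length, together with its dependence on the weights.

\subsection{Problem Setup}\label{sec:setup}

Let $X\in\R^{n\times p}$ and $Y\in\R^n$, and let $\Omega$ be a polyhedral seminorm on $\R^p$. We consider
\begin{equation}\label{eq:problem}
\hat\beta(\lambda)\in\argmin_{\beta\in\R^p}\Bigl\{\tfrac12\|Y-X\beta\|_2^2+\lambda\,\Omega(\beta)\Bigr\},\qquad\lambda>0.
\end{equation}
Following \citet{GSST}, two vectors have the same \emph{pattern} if $\Omega$ has the same subdifferential at both. We use two measures of complexity:
\begin{itemize}
\item $N(\Omega)$ is the largest number of patterns among all solutions of \eqref{eq:problem} for all $\lambda>0$, maximized over $n$, $X$ and $Y$;
\item $L(\Omega)$ is the largest number of linear pieces of $\lambda\mapsto\hat\beta(\lambda)$, maximized over the same data with $X$ of rank $p$.
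\end{itemize}
By the optimality conditions, the pairs $(\lambda,\hat\beta(\lambda))$ with a given pattern form a convex set. If the solution is unique, this set is a segment. Hence $L(\Omega)\leq N(\Omega)$.

\subsection{Examples of penalties and scope of the results}\label{sec:examples}

We treat two families. Each comes with a parameter $M\geq1$.

\smallskip\noindent\textbf{SLOPE norms}: For $w_1>\dots>w_p\geq0$, let
\begin{equation}\label{eq:slope}
\Omega(\beta)=\sum_{j=1}^p w_j|\beta|_{(j)},\qquad
M=\frac{\max_{j<p}(w_j-w_{j+1})}{\min_{j<p}(w_j-w_{j+1})},
\end{equation}
where $|\beta|_{(1)}\geq\dots\geq|\beta|_{(p)}$. OSCAR has $M=1$. The Benjamini--Hochberg weights $w_j=\Phi^{-1}(1-qj/(2p))$, $0<q<1$, have $M\leq p$. Indeed, $u\mapsto\Phi'(\Phi^{-1}(1-u))$ is concave and increasing on $[0,1/2]$ and vanishes at zero, so it varies by a factor of at most $p$ on $[q/(2p),q/2]$.

\smallskip\noindent\textbf{Pairwise fusion penalties}: Let
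\begin{equation}\label{eq:fusion}
\Omega(\beta)=\sum_{i}\omega_i|\beta_i|+\sum_{i<j}\omega_{ij}|\beta_i-\beta_j|,\qquad
\omega_i\geq0,\quad 1\leq\omega_{ij}\leq M.
\end{equation}
The clustered lasso has $M=1$.

\smallskip
In both families, the pattern is determined by the signs and by the ordering, with ties, of the $|\beta_i|$ or the $\beta_i$, respectively. Thus $N(\Omega)\leq(3p)^p$.

\subsection{Contributions of the paper}

\emph{An upper bound for every design.}
We prove that $N(\Omega)\leq(\log(pM))^{O(p)}$. No assumption on rank, conditioning or general position is made.

\emph{A matching construction.}
For the family \eqref{eq:fusion} with $M\geq p^2$, the smaller of this bound and $(3p)^p$ is optimal up to a constant in the exponent. The construction refines the recursion of \citet{MY} by letting many variables reuse one set of breakpoints.

\emph{Consequences for SLOPE.}
The worst-case SLOPE path is at least as long as the worst-case lasso path. With the standard weights, every path visits only a fraction $p^{-(1-o(1))p}$ of the patterns. For SLOPE itself, our two bounds differ by a factor $\log\log p$ in the exponent, and we do not close this gap.

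\emph{Method.}
We identify a pattern on the path by a sequence of questions of small total entropy. The main external tool is the spread lemma of \citet{ALWZ} and \citet{FKNP}. Charging information to a random set of coordinates is an idea familiar from \citet{Montanari} and \citet{RT}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects facts on submodular functions and entropy. Section~\ref{sec:main} states the results. Section~\ref{sec:roadmap} derives the upper bound from four lemmas, which are proved in Appendix~\ref{app:proofs}. Section~\ref{sec:lower} constructs long paths.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and the constants in $O(\cdot)$ are absolute. We write $[p]=\{1,\dots,p\}$ and $y(S)=\sum_{i\in S}y_i$.

\subsection{Curved submodular functions}

\begin{definition}
A function $F\colon2^{[p]}\to\R$ with $F(\emptyset)=0$ is \emph{$M$-curved} if
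\[
1\leq F(S\cup\{i\})+F(S\cup\{j\})-F(S\cup\{i,j\})-F(S)\leq M
\]
for all $S$ and all distinct $i,j\notin S$.
\end{definition}

The base polytope $B(F)$ consists of the vectors $y$ with $y(S)\leq F(S)$ for all $S$ and $y([p])=F([p])$. Its support function $f$ is the Lov\'asz extension of $F$. The \emph{level sets} of $x\in\R^p$ are the sets $\{i\colon x_i\geq u\}$, $u\in\R$. It is standard \citep{Bach} that $y\in\partial f(x)$ if and only if $y\in B(F)$ and $y(S)=F(S)$ for every level set $S$ of $x$.

\begin{lemma}\label{lem:sub}
Let $F$ be $M$-curved and $y,y'\in B(F)$. Then $\|y-y'\|_\infty\leq pM$. If $y(S)=F(S)$ and $y'(S')=F(S')$ for two different sets of equal size, then
\[
(y-y')(S)\geq1,\qquad (y-y')(S\setminus S')\geq1,\qquad (y'-y)(S'\setminus S)\geq1.
\]
\end{lemma}

\subsection{Questions and entropy}\label{sec:entropy}

Let $a$ be uniform on a finite set $\cA$. Consider a deterministic strategy that asks questions about $a$ until $a$ is identified. The \emph{current set} consists of the elements that agree with all answers so far. The \emph{cost} of a question is the entropy of its answer under the uniform law $\P$ on the current set. We use three elementary facts.
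\begin{itemize}
\item[(E1)] The expected total cost is $\log|\cA|$. For any function $Z$ of $a$, the expected sum of the mutual informations between the answers and $Z$, each computed on the current set, is the entropy of $Z$. Both statements are the chain rule.
\item[(E2)] If one answer to a binary question has probability $\pi\geq\kappa^{-r}$, where $r\geq1$ and $\log\kappa\geq1$, the cost is at most $\pi(1-\log\pi)\leq2\pi r\log\kappa$.
\item[(E3)] A nonnegative integer answer with mean $\mu$ costs at most $(1+\mu)\log2$.
\end{itemize}

\subsection{The spread lemma}

A random set $U\subset[p]$ is \emph{$\kappa$-spread} if $\P(T\subset U)\leq\kappa^{-|T|}$ for every $T$. We quote the result of \citet{ALWZ} and \citet{FKNP} in the form given by \citet{MNSZ}.

\begin{theorem}\label{thm:spread}
There is an absolute constant $C_0$ with the following property. Let $U$ be $\kappa$-spread with $|U|\leq\ell$, where $\ell\geq2$. Let $R$ contain each element independently with probability $\rho\geq C_0(\log\ell)/\kappa$. Then, with probability at least $0.9$, $R$ contains a possible value of $U$.
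\end{theorem}

\section{Main results}\label{sec:main}

\subsection{Main Theorems}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for $p\geq3$, every penalty \eqref{eq:slope} or \eqref{eq:fusion} satisfies
\[
L(\Omega)\leq N(\Omega)\leq\bigl(\log(pM)\bigr)^{Cp}.
\]
\end{theorem}

The iterated logarithm in $\log N(\Omega)$ cannot be removed.

\begin{theorem}\label{thm:fusion}
There are absolute constants $c,C,p_0>0$ such that, for $p\geq p_0$ and $M\geq p^2$,
\[
\min\{p,\log M\}^{cp}\leq\max_\Omega L(\Omega)\leq\max_\Omega N(\Omega)\leq\min\{p,\log M\}^{Cp},
\]
where the maxima are over the penalties \eqref{eq:fusion}.
\end{theorem}

Thus polynomially bounded fusion weights already allow superexponential paths. A path with $p^{cp}$ pieces, for a fixed $c>0$, requires $\log M\geq p^{c'}$ for some fixed $c'>0$.

\subsection{SLOPE specialization and comparison with previous results}

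\begin{theorem}\label{thm:slope}
If $w_1\geq\dots\geq w_p>0$, the norm $\Omega(\beta)=\sum_jw_j|\beta|_{(j)}$ satisfies $L(\Omega)\geq(3^p+1)/2$.
\end{theorem}

For constant weights, this is the lower bound of \citet{MY}, whose idea we adapt. Theorems~\ref{thm:upper} and~\ref{thm:slope} give the following.

\begin{corollary}\label{cor:slope}
For $p\geq3$, OSCAR with positive parameters and SLOPE with Benjamini--Hochberg weights satisfy
\[
\frac{3^p+1}{2}\leq L(\Omega)\leq N(\Omega)\leq(\log p)^{O(p)}.
\]
\end{corollary}

These norms have more than $2^pp!$ patterns. Counting patterns, which is exact for the lasso, therefore overestimates their worst case by a factor $p^{(1-o(1))p}$.

\begin{remark}
We do not know whether the upper bound in Corollary~\ref{cor:slope} can be lowered to $C^p$. Theorem~\ref{thm:fusion} shows that no such bound holds for all curved submodular functions with polynomial $M$. For SLOPE weights with exponentially large $M$, Theorem~\ref{thm:upper} does not improve on $(3p)^p$.
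\end{remark}

\section{Roadmap to the Proofs}\label{sec:roadmap}

Theorem~\ref{thm:upper} is a consequence of the following statement.

\begin{theorem}\label{thm:general}
There are absolute constants $C$ and $\Lambda_0$ with the following property. Let $F$ be $M$-curved on $[p]$, let $Q$ be positive semidefinite, and let $\cD\subset\R^p$ be a linear subspace of dimension at most two. Put $\Lambda=\max\{pM,\Lambda_0\}$. Then the solutions $x$ of
\begin{equation}\label{eq:kkt}
Qx+y\in\cD,\qquad y\in\partial f(x),
\end{equation}
have at most $(\log\Lambda)^{Cp}$ different chains of level sets.
\end{theorem}

We find the level sets in rounds, starting with the largest gaps between coordinates. One can always finish a round with a question of cost $O(\log\Lambda)$. This is affordable if the round separates about $\log\Lambda$ variables from the rest. If it separates few variables and they are predictable, we guess them cheaply. If they are unpredictable, the answer reveals information about a fixed small random set of coordinates of $y$, and this can happen only rarely.

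Throughout, $\Lambda_0$ is sufficiently large and
\[
\ell=\lceil\log\Lambda\rceil,\quad\delta=\Lambda^{-3},\quad\gamma=\Lambda^{-7},\quad\eps=\Lambda^{-16},\quad\kappa=\ell^{13},\quad\rho=\ell^{-12}.
\]
Choose one solution $(x_a,y_a)$ for each chain. At the price of a factor $2^p$, we may assume that all chains have the same set $\cK\subset\{0,\dots,p\}$ of sizes, which we call \emph{positions}. Let $\cA$ index these solutions, and let $S_k^a$ be the level set of $x_a$ of size $k\in\cK$. By Lemma~\ref{lem:sub}, $\|y_a-y_{a'}\|_1\leq\Lambda^2$.

\subsection{The restricted problem}

A position $k$ is \emph{common} if $S_k^a$ is the same for all $a$ in the current set. A \emph{frame} $\cJ$ is a set of common positions that contains $0$ and $p$. The differences of its consecutive level sets partition $[p]$ into \emph{blocks}. A block is \emph{unresolved} if a position of $\cK\setminus\cJ$ lies between its two ends.

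Assume that $\cJ\neq\cK$. Let $W$ be the space of vectors with zero sum on each block, and let $P$ be the orthogonal projection onto $W$. Fix $a_0$ in the current set and put
\[
\eta_a=\|Px_a\|_2>0,\qquad\bar y_a=y_a-y_{a_0}\in W.
\]

\begin{lemma}\label{lem:restricted}
There are a positive semidefinite operator $\tilde Q$ on $W$, determined by the blocks, and a subspace $\cD'\subset W$ of dimension at most three such that
\[
\tilde QPx_a+\bar y_a\in\cD'
\]
on the current set. Let $\nu_a$ be the number of eigenvalues of $\eta_a\tilde Q$ that are at least one. Then neither $\eta_a$ nor $\nu_a$ increases when the frame is enlarged.
\end{lemma}

\begin{lemma}\label{lem:classes}
The elements with a given value of $\nu_a$ can be divided into $O(\ell)$ classes. On each class, there are numbers $\bar\eta_a\in(\eta_a/2,\eta_a]$ such that
\[
\xi_a=Px_a/\bar\eta_a,\qquad\psi_e(a)=\ip{\xi_e}{\bar y_a}
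\]
have the following properties.
\begin{itemize}
\item[(i)] There is a label $\Theta(a)$, taking $\Lambda^{O(1)}$ values, such that $\Theta(a)=\Theta(a')$ implies $|\psi_e(a)-\psi_e(a')|\leq\Lambda^{-4}$ for every $e$ in the class.
\item[(ii)] For any $a_1,\dots,a_m$ in the class, there is a subspace of $\R^m$ of codimension at most six on which
\[
\sum_{i,j}\alpha_i\alpha_j\psi_{a_i}(a_j)\leq\Lambda^{-4}\|\alpha\|_1^2.
\]
\end{itemize}
\end{lemma}

\subsection{Gaps and small sides}

Fix a class. For $k\in\cK\setminus\cJ$, let $g_k^a$ be the difference between the $k$-th and $(k+1)$-th largest coordinates of $x_a$, divided by $\bar\eta_a$. The level set $S_k^a$ cuts one block into an upper and a lower part. Let $C_k^a$ be the smaller part, the upper one in case of a tie. Put $\varsigma_k=1$ if it is the upper part and $\varsigma_k=-1$ otherwise. Neither $\varsigma_k$ nor $|C_k^a|$ depends on $a$. For $z\in W$,
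\begin{equation}\label{eq:gaps}
\ip{\xi_a}{z}=\sum_{k\in\cK\setminus\cJ}g_k^a\,z(S_k^a)=\sum_{k\in\cK\setminus\cJ}g_k^a\varsigma_k\,z(C_k^a).
\end{equation}
Moreover,
\begin{equation}\label{eq:eta}
\frac{\bar\eta_a}{\sqrt2}\max_kg_k^a\leq\eta_a\leq p^{3/2}\,\bar\eta_a\max_kg_k^a.
\end{equation}

A position $k$ is \emph{large} for $a$ if $g_k^a\geq\delta$, and \emph{visible} for $a$ if $g_k^a\geq\gamma$. By \eqref{eq:eta}, $g_k^a\leq3$ for all $k$, and a large position exists. Define
\[
U_a=\bigcup_{k\text{ visible for }a}C_k^a,\qquad V_a=\bigcup_{k\colon|C_k^a|<\ell}C_k^a.
\]
The set $V_a$ has fewer than $2\ell$ elements in each block.

The \emph{index} of a variable $i$ in $a$ is $\min\{k\in\cK\colon i\in S_k^a\}$. It decides whether $i$ belongs to $C_k^a$, and hence to $V_a$. A variable is \emph{placed} if its index is constant on the current set. An element $a$ is \emph{open} if $C_k^a$ contains an unplaced variable for some $k$ that is large for $a$.

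\subsection{The questions}

Each round proceeds as follows, with arbitrary choices made by a fixed rule.

\smallskip\noindent\textbf{Step 1.} Take the frame of all common positions. Ask for the indices of all variables in its unresolved blocks of size less than $2\ell$, and add the positions inside these blocks. The result is the frame $\cJ$ of the round. If $\cJ=\cK$, then $a$ is identified and we stop.

\smallskip\noindent\textbf{Step 2.} Ask for $\nu_a$, then for the class of $a$, and then whether $|U_a|\geq\ell$.

\smallskip\noindent\textbf{Step 3.} If $|U_a|\geq\ell$, ask for $\Theta(a)$ and end the round.

\smallskip\noindent\textbf{Step 4.} Otherwise, repeatedly apply the first applicable rule below. Here $T$ is the intersection of the sets $U_a$ over the current set.
\begin{itemize}
\item[(a)] If a nonempty set $T'$ disjoint from $T$ satisfies $\P(T'\subset U_a)\geq\kappa^{-|T'|}$, ask whether $T'\subset U_a$.
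\item[(b)] If an unplaced variable has some index with probability at least $1/\kappa$, ask whether it has this index.
\item[(c)] If $\P(a\text{ is open})\leq1/2$, ask whether $a$ is open. If it is not, end the round.
\item[(d)] Let $Z$ be the set of placed variables that belong to $V_a$ and to a block meeting $T$. This set does not depend on $a$. Ask for
\[
\Xi(a)=\bigl(\Theta(a),(\lfloor y_{a,i}/\eps\rfloor)_{i\in Z}\bigr)
\]
and end the round.
\end{itemize}
Every question in Step 4 either ends the round or shrinks the current set, so the round is finite.

\begin{lemma}[Progress]\label{lem:progress}
For every $a\in\cA$, Step 2 is reached in at most $p$ rounds. The sum of $\min\{|U_a|,\ell\}$ over these rounds is at most $10p$.
\end{lemma}

Let $R\subset[p]$ contain each variable with probability $\rho$, independently of the other variables and of $a$. Put $\hat y_R=(\lfloor y_{a,i}/\eps\rfloor)_{i\in R}$. The strategy does not use $R$.

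\begin{lemma}[Information]\label{lem:info}
Whenever rule {\rm(d)} is applied, the mutual information on the current set satisfies
\[
I(\Xi;\hat y_R\mid R)\geq c\,\ell^{-8},
\]
where $c>0$ is an absolute constant.
\end{lemma}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By (E1), it suffices to bound the expected total cost by $O(p\log\ell)$.

Step 1 costs at most $\log(2\ell)$ per variable. It concerns each variable at most once, because its block is resolved afterwards.

In Step 2, the values of $\nu_a$ in successive rounds are nonincreasing and lie in $[0,p]$. Applying (E3) to their decrements gives total cost $O(p)$. The other two questions cost $O(\log\ell)$ per round.

Step 3 costs $O(\ell)$ and occurs at most $10p/\ell$ times, by Lemma~\ref{lem:progress}.

In Step 4, award $|T'|$ credits for a positive answer in (a), one credit for a positive answer in (b), and one credit for a negative answer in (c). By (E2), each of these questions costs at most $2\log\kappa$ times its expected credit. Within a round, $T$ only grows and stays inside $U_a$, so (a) earns at most $10p$ credits in total. Each variable becomes placed once, so (b) earns at most $p$. Rule (c) earns at most one per round. The total cost of (a)--(c) is thus $O(p\log\ell)$.

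In (d), we have $|T|<\ell$ and hence $|Z|\leq2\ell^2$, so the question costs $O(\ell^3)$. By Lemma~\ref{lem:info}, this is $O(\ell^{11})\,I(\Xi;\hat y_R\mid R)$. Apply (E1) for each fixed $R$ and average. The expected sum of these informations is at most the entropy of $\hat y_R$ given $R$, which is $O(\rho p\ell)$. The total cost of (d) is therefore $O(\ell^{12}\rho p)=O(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix one of the $3^p$ sign vectors, with support $I\neq\emptyset$. A solution of \eqref{eq:problem} with these signs also solves the problem restricted to the coordinates in $I$.

For SLOPE, rescale $\Omega$ so that the smallest difference $w_j-w_{j+1}$ equals one, and absorb the signs into the columns of $X$. Near the solution, the restricted penalty is the Lov\'asz extension of the $M$-curved function $F(S)=w_1+\dots+w_{|S|}$ on $I$.

For \eqref{eq:fusion}, replace $\Omega$ by $\Omega/2$. Near the solution, the restricted penalty is $\frac12\sum_{i<j}\omega_{ij}|\beta_i-\beta_j|$, summed over $I$, plus a linear function that depends only on the signs. It is the Lov\'asz extension of a function with second differences $\omega_{ij}$, which is again $M$-curved.

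In both cases, $x=\hat\beta_I/\lambda$ solves \eqref{eq:kkt} with $Q=X_I^\top X_I$ and $\cD=\R X_I^\top Y$. The signs and the level sets of $x$ determine the pattern, so Theorem~\ref{thm:general} applies.
\end{proof}

\begin{remark}
For fixed signs, an $\ell_1$ term with its own tuning parameter adds one dimension to $\cD$. The bound therefore also covers the whole two-parameter solution surfaces of OSCAR and of the clustered lasso.
\end{remark}

\section{Construction of long paths}\label{sec:lower}

Put $t=1/\lambda$ and $x(t)=t\hat\beta(1/t)$. Then $x(t)$ minimizes $\frac12\|tY-Xx\|_2^2+\Omega(x)$, and the linear pieces of $x$ and $\hat\beta$ correspond.

A function \emph{crosses} $[-b,b]$ $N$ times if it takes both values $\pm b$ on each of $N$ intervals with disjoint interiors. A continuous piecewise linear function with this property has at least $N$ pieces, because it attains a generic level at least $N$ times.

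\subsection{A cascade of variables}

Fix $m\leq d$, constants $A,D\geq1$ and $\tau\geq8AD$, and positive numbers $\sigma_i,W_i$ with $\sigma_iW_i=\tau^{-i}$ for $i\leq m$. Let $s_1$ be an affine function of $t$. For $x\in\R^d$ and $i\leq m$, define
\[
v_i=x_i/\sigma_i,\qquad s_{i+1}=A(2v_i-s_i).
\]
Let $H$ be a strictly convex quadratic function of $x_{m+1},\dots,x_d$, and consider
\begin{equation}\label{eq:cascade}
\frac12\sum_{i\leq m}\tau^{-i}(v_i-s_i)^2+H(x)+\Omega(x).
\end{equation}
Since $s_i$ involves only $t$ and $v_1,\dots,v_{i-1}$, the quadratic part is strictly convex. The minimizer is thus unique, continuous and piecewise linear in $t$.

\begin{lemma}\label{lem:cascade}
Suppose that all subgradients $y$ of $\Omega$ satisfy $|y_i|\leq DW_i$ for $i\leq m$. At the minimizer of \eqref{eq:cascade}, some $y\in\partial\Omega(x)$ satisfies
\[
|s_i-v_i-y_i/W_i|\leq8AD/\tau,\qquad i\leq m.
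\]
\end{lemma}

\begin{proof}
With $r_i=s_i-v_i$, the optimality condition reads
\[
r_i-\frac{y_i}{W_i}=\sum_{j=i+1}^m\tau^{i-j}\,\frac{\partial s_j}{\partial v_i}\,r_j,
\qquad\text{where}\quad\Bigl|\frac{\partial s_j}{\partial v_i}\Bigr|=2A^{j-i}.
\]
The right-hand side is at most $(4A/\tau)\|r\|_\infty\leq\|r\|_\infty/2$ in absolute value. Hence $\|r\|_\infty\leq2D$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slope}}

Normalize $w_p=1$. Every $y\in\partial\Omega(x)$ satisfies $|y_i|\leq w_1$, and $y_i\sign(x_i)\geq1$ if $x_i\neq0$. Take
\[
m=d=p,\quad W_i=1,\quad D=w_1,\quad A=8w_1,\quad\tau=32AD,\quad s_1=t.
\]
Then \eqref{eq:cascade} has the form $\frac12\|tY-Xx\|_2^2+\Omega(x)$ with $X$ invertible, and $|s_i-v_i-y_i|\leq1/4$.

Put $b=4w_1$. If $s_i=\pm1/2$, then $v_i=0$, so $s_{i+1}=\mp b$. If $s_i=\pm b$, then $|s_i-v_i|\leq w_1+1/4$, so
\[
\pm s_{i+1}=\pm A\bigl(s_i-2(s_i-v_i)\bigr)\geq A(2w_1-1/2)\geq b.
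\]
Each crossing of $[-b,b]$ by $s_i$ therefore produces three crossings by $s_{i+1}$. As $t$ runs over $\R$, the function $s_{p+1}$ crosses $3^p$ times. It is linear in $(t,x)$, so $x(t)$ has at least $3^p$ pieces. The path is odd and vanishes near $t=0$. Hence it has at least $(3^p+1)/2$ pieces on $t>0$. \qed

\subsection{Proof of Theorem~\ref{thm:fusion}}

The upper bound follows from Theorem~\ref{thm:upper} and $N(\Omega)\leq(3p)^p$. For the lower bound, we take $\omega_i=0$ and first work with $d=p-1$ variables.

\emph{Weights.} Let $k$ be the largest odd integer with $3k\leq p-1$ and $(768k^2)^k\leq\sqrt M/16$. For large $p$,
\[
\log k\geq c_1\log\min\{p,\log M\}
\]
with an absolute constant $c_1>0$. Put $\tau=768k^2$, $A=2k$ and $D=2k+1$, so that $8AD/\tau\leq1/16$.

Form $\lfloor(p-1)/(3k)\rfloor$ groups, each with $k$ \emph{movers} and $2k$ \emph{landmarks}. The movers are the first $m$ variables, and $m\geq(p-1)/6$. The $j$-th mover of group $r$ has number $i=(r-1)k+j$. Join it to every landmark of its group with weight
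\[
W_i=16p\,\tau^{k-j}\leq M.
\]
All other weights equal one. The scale $\sigma_i=\tau^{-rk}/(16p)$ is the same for all movers of the group, and the hypothesis of Lemma~\ref{lem:cascade} holds.

Let $H$ be a large multiple of the squared distance to a fixed point. Choose this point so that the landmarks of each group, divided by the scale of the group, sit at $\pm1,\pm3,\dots,\pm(2k-1)$. Subgradients are bounded, so a large enough multiple keeps the rescaled landmarks within $1/16$ of these values for every $t$.

\emph{Crossings.} The unit weights contribute at most $p/W_i\leq1/16$ to $y_i/W_i$. Hence
\[
s_i\in v_i+\sum_o\sign(v_i-o')+[-1/8,1/8],
\]
where $o$ runs over $\pm1,\dots,\pm(2k-1)$, $|o'-o|\leq1/16$, and $\sign(0)=[-1,1]$. Let $v(s)$ be the solution of $s\in v+\sum_o\sign(v-o)$. If $v_i>v(s_i)+1/8$, then each sign term at $v_i$ is at least the corresponding term at $v(s_i)$, which contradicts the display. The opposite case is symmetric, so $|v_i-v(s_i)|\leq1/8$.

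For $|j|\leq k$, we have $v(4j\pm1)=2j\pm1$. Thus $2v(s)-s$ alternates between $1$ and $-1$ on the $k+1$ odd integers in $[-k,k]$. When $s_i$ equals one of these integers, $s_{i+1}$ has the corresponding sign and $|s_{i+1}|\geq3A/4\geq k$. Each crossing of $[-k,k]$ by $s_i$ therefore produces $k$ crossings by $s_{i+1}$. With $s_1=k(2t-3)$, the minimizer has at least $k^m\geq k^{(p-1)/6}$ pieces on $[1,2]$.

\emph{Removing the constant term.} Up to terms free of $x$, the objective is
\[
\tfrac12x^\top Qx-(b+tc)^\top x+\Omega(x)
\]
for some vectors $b,c$ and a positive definite $Q$. Add a variable $x_0$, put $h=(b-\mathbf 1)/(p-1)$, and consider
\[
\tfrac12x^\top Qx-tc^\top x+\tfrac12(x_0+h^\top x-tc_0)^2+\Omega(x)+\sum_i|x_0-x_i|.
\]
Up to a constant, this is $\frac12\|tY-X(x_0,x)\|_2^2$ plus a penalty \eqref{eq:fusion} in $p$ variables, with $X$ invertible. If $|x_0-x_i|$ is replaced by $x_0-x_i$, minimization over $x_0$ gives $x_0=tc_0-h^\top x-(p-1)$ and returns the previous objective. For large $c_0$, the resulting solution has $x_0>\max_ix_i$ for all $t\in[1,2]$. It is then a local, and hence global, minimizer of the new objective. The new path thus has at least $k^{(p-1)/6}$ pieces. \qed

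\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
We have $F([p])-F([p]\setminus\{i\})\leq y_i\leq F(\{i\})$. The length of this interval is a sum of $p-1$ second differences, which gives the first claim.

The sets $S$ and $S'$ are incomparable. Summing second differences gives
\[
F(S)+F(S')-F(S\cup S')-F(S\cap S')\geq|S\setminus S'|\,|S'\setminus S|\geq1.
\]
Therefore
\[
y'(S\setminus S')\leq F(S\cup S')-F(S')\leq F(S)-F(S\cap S')-1\leq y(S\setminus S')-1.
\]
This is the second inequality, and the third follows by symmetry. Adding $y'(S\cap S')\leq F(S\cap S')$ to the middle bound gives $y'(S)\leq F(S)-1=y(S)-1$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:roadmap}}

\begin{proof}[Proof of Lemma~\ref{lem:restricted}]
Write $Q$ in blocks $Q_{00},Q_{01},Q_{10},Q_{11}$ with respect to $W^\perp\oplus W$, and put
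\[
\tilde Q=Q_{11}-Q_{10}Q_{00}^+Q_{01},\qquad E=P-Q_{10}Q_{00}^+(I-P),
\]
where $Q_{00}^+$ is the Moore--Penrose inverse. Since $Q$ is positive semidefinite, $Q_{10}Q_{00}^+Q_{00}=Q_{10}$. Hence $EQ=\tilde QP$. Also, $E$ is the identity on $W$. It follows that
\[
\tilde QPx_a+\bar y_a=E(Qx_a+y_a)-Ey_{a_0}\in\cD':=E\cD+\R Ey_{a_0}.
\]
For $v\in W$, we have $\ip{v}{\tilde Qv}=\min_{z\in W^\perp}\ip{v+z}{Q(v+z)}$. When the frame is enlarged, $W$ shrinks and $W^\perp$ grows. Thus $\eta_a$ does not increase, and the new form is at most the old one on the new space. The claim on $\nu_a$ follows from the min--max principle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
We first construct the classes. On each of them, we find a symmetric operator $0\preceq G\preceq I$ and a subspace $\cL$ of dimension at most six such that
\begin{equation}\label{eq:near}
u_a:=G\xi_a+(I-G)\bar y_a\quad\text{is within distance $\eps$ of $\cL$.}
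\end{equation}
Let $\mu_1\geq\mu_2\geq\cdots$ be the eigenvalues of $\tilde Q$, completed by $\mu_0=\infty$ and by zeros. If $\nu_a=\nu$, then $\eta_a\mu_\nu\geq1>\eta_a\mu_{\nu+1}$.

One class consists of the elements with $\eta_a\mu_\nu\geq2\Lambda^2/\eps$ and $\eta_a\mu_{\nu+1}\leq\eps/2$. Here we put $\bar\eta_a=\eta_a$ and let $G$ be the projection onto the top $\nu$ eigenvectors. With $d_a=\eta_a\tilde Q\xi_a+\bar y_a\in\cD'$, we have
\[
G\xi_a=\eta_a^{-1}\tilde Q^+G(d_a-\bar y_a),\qquad
(I-G)\bar y_a=(I-G)(d_a-\eta_a\tilde Q\xi_a).
\]
The terms that do not contain $d_a$ have norm at most $\eps/2$ each. Thus \eqref{eq:near} holds with $\cL=\tilde Q^+G\cD'+(I-G)\cD'$.

The remaining values of $\eta_a$ lie in two intervals whose endpoints have ratio $\Lambda^{O(1)}$. Cover them by $O(\ell)$ disjoint intervals $[\bar\eta,2\bar\eta)$, each of which defines a class. On such a class, put $\bar\eta_a=\bar\eta$ and $G=\bar\eta\tilde Q(I+\bar\eta\tilde Q)^{-1}$. Then $u_a$ belongs to $\cL=(I+\bar\eta\tilde Q)^{-1}\cD'$.

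Now fix a class. Put $h_a=\xi_a-\bar y_a$ and $\Gamma=G(I-G)\succeq0$, and let $\Pi$ be the orthogonal projection onto $\cL$. All the vectors $\xi_a,\bar y_a,u_a,h_a$ have norm $O(\Lambda^2)$, and
\[
\xi_a=u_a+(I-G)h_a,\qquad\bar y_a=u_a-Gh_a.
\]
Any linear combination $(\xi,y,u,h)$ of these quadruples thus satisfies $\ip{\xi-u}{y-u}=-\ip{h}{\Gamma h}$. Consequently,
\begin{equation}\label{eq:minty}
\ip{\xi}{y}+\ip{h}{\Gamma h}\leq\ip{u}{\xi+y}.
\end{equation}

For (ii), impose the at most six conditions $\sum_i\alpha_i\Pi u_{a_i}=0$. The combination with coefficients $\alpha$ has $\|u\|_2\leq\eps\|\alpha\|_1$. By \eqref{eq:minty}, $\ip{\xi}{y}\leq O(\eps\Lambda^2)\|\alpha\|_1^2$, as required.

For (i), let $\Theta(a)$ list the coordinates of $\Pi u_a$ and $\Pi\bar y_a$ in an orthonormal basis of $\cL$, rounded to multiples of $\eps$. Suppose that $\Theta(a)=\Theta(a')$, and let $(\xi,y,u,h)$ be the difference of the two quadruples. Then $u$ and $\Pi y$ have norm $O(\eps)$. By \eqref{eq:gaps}, $\ip{\xi_a}{y_a-y_{a'}}\geq0$, and likewise with $a$ and $a'$ exchanged. Hence $\ip{\xi}{y}\geq0$, and \eqref{eq:minty} gives $\ip{h}{\Gamma h}=O(\eps\Lambda^2)$. Finally,
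\[
\psi_e(a)-\psi_e(a')=\ip{u_e}{y}+\ip{(I-G)h_e}{u}-\ip{h_e}{\Gamma h}.
\]
The first term is $O(\eps\Lambda^2)$ by \eqref{eq:near} and the bound on $\Pi y$. The second is also $O(\eps\Lambda^2)$. The third is $O(\Lambda^3\sqrt\eps)=O(\Lambda^{-5})$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
We claim that every position that is large for $a$ is common at the end of the round.

Suppose that the round ends by (c). Then each corresponding set $C_k^a$ consists of placed variables. It is therefore contained in $C_k^{a'}$ for every $a'$ in the current set, and the two sets have equal size.

Otherwise, $\Theta$ is constant on the final current set. By \eqref{eq:gaps} and Lemma~\ref{lem:classes}(i),
\[
\sum_kg_k^a\,(y_a-y_{a'})(S_k^a)=\psi_a(a)-\psi_a(a')\leq\Lambda^{-4}<\delta.
\]
All terms are nonnegative. By Lemma~\ref{lem:sub}, a large $k$ with $S_k^a\neq S_k^{a'}$ would contribute at least $\delta$. This proves the claim.

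The frames $\cJ_1\subset\cJ_2\subset\cdots$ of successive rounds thus increase strictly, so at most $p$ of them differ from $\cK$. Put $\cJ_j=\cK$ after the last round. By \eqref{eq:eta}, each round multiplies $\eta_a$ by at most $p^{3/2}\delta\leq\Lambda^{-3/2}$.

A position that is visible in round $j$ belongs to $\cJ_{j+5}$. Otherwise, by \eqref{eq:eta}, the value of $\eta_a$ in round $j+5$ would be at least $\gamma/(2\sqrt2)>\Lambda^{-15/2}$ times its value in round $j$.

Define $\Psi(\cJ)=\sum_B\min\{|B|,\ell\}$, where the sum is over blocks. This quantity is at most $p$ and does not decrease when the frame is enlarged. Consider a block $B$ of $\cJ_j$ that meets $U_a$. It is unresolved, so $|B|\geq2\ell$ by Step 1. The upper small sides in $B$ are nested, and so are the lower ones. Hence some visible $k$ has $C_k^a\subset B$ and $|C_k^a|\geq|U_a\cap B|/2$. Cutting $B$ at $k$ increases $\Psi$ by $\min\{|C_k^a|,\ell\}$. Summing over blocks gives
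\[
\Psi(\cJ_{j+5})-\Psi(\cJ_j)\geq\tfrac12\min\{|U_a|,\ell\}.
\]
The left-hand sides sum over $j$ to at most $5p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
All elements below belong to the current set. We have $|U_a|<\ell$, so $U_a\subset V_a$. For a given variable, at most $2\ell$ indices put it into $V_a$. Since (b) does not apply,
\begin{equation}\label{eq:rare}
\P(i\in V_a)\leq2\ell/\kappa<1\qquad\text{for every unplaced }i.
\end{equation}
In particular, all variables of $T$ are placed, and $T\subset Z$. Define
\[
\phi_e(a)=\sum_{k\text{ visible for }e}g_k^e\varsigma_k\,\bar y_a(C_k^e\setminus Z).
\]
The other positions contribute at most $p\gamma\Lambda^2\leq\Lambda^{-4}$ to \eqref{eq:gaps}. Hence
\begin{equation}\label{eq:phi}
\Bigl|\psi_e(a)-\phi_e(a)-\sum_{i\in Z}\zeta_{e,i}\,\bar y_{a,i}\Bigr|\leq\Lambda^{-4}
\end{equation}
for coefficients $|\zeta_{e,i}|\leq3p$ that do not depend on $a$. By Lemma~\ref{lem:classes}(i), the answer $\Xi(a)$ therefore determines $\phi_e(a)$ up to $O(\Lambda^{-4})$. If $U_e\setminus T\subset R$, then so does $\hat y_R$, directly from the definition of $\phi_e$.

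\smallskip\noindent\emph{Step 1: $\phi_e$ is larger at $e$ than at a typical element.}
Call the pair $(e,a)$ \emph{separated} if no unplaced variable of $U_e$ belongs to $V_a$. By \eqref{eq:rare}, for fixed $e$ this fails with probability at most $2\ell^2/\kappa$. We claim that
\begin{equation}\label{eq:own}
\phi_e(e)-\phi_e(a)\geq\delta\qquad\text{if $e$ is open and $(e,a)$ is separated.}
\end{equation}
Let $k$ be visible for $e$. Then $C_k^e\setminus C_k^a$ is exactly the set of unplaced variables of $C_k^e$. The set $C_k^e\setminus Z$ equals $C_k^e\setminus C_k^a$ if its block meets $T$, and equals $C_k^e$ otherwise. Consequently, $\varsigma_k(y_e-y_a)(C_k^e\setminus Z)$ is one of the three numbers
\[
(y_e-y_a)(S_k^e\setminus S_k^a),\qquad(y_a-y_e)(S_k^a\setminus S_k^e),\qquad(y_e-y_a)(S_k^e).
\]
Each of them vanishes if $S_k^e=S_k^a$ and is at least one otherwise, by Lemma~\ref{lem:sub}. Since $e$ is open, the second case occurs for some large $k$. This proves \eqref{eq:own}.

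\smallskip\noindent\emph{Step 2: many of the functions $\phi_e$ are far from constant.}
Put $m=2\ell^2+8$ and $\theta=1/(20m^2)$. Let $q_e^-$ be the smallest $q$ with $\P(\phi_e(a)\leq q)\geq\theta$, and let $q_e^+$ be the largest $q$ with $\P(\phi_e(a)\geq q)\geq\theta$. Call $e$ \emph{flat} if $q_e^+-q_e^-\leq\delta/(4m)$.

Suppose that the open flat elements have probability at least $1/4$. Draw $a_1,\dots,a_m$ independently and uniformly among them. For $i\neq j$, the probability that $(a_i,a_j)$ is not separated or that $\phi_{a_i}(a_j)\notin[q_{a_i}^-,q_{a_i}^+]$ is at most $4(2\ell^2/\kappa+2\theta)$. The sum over all pairs is less than one, so we can fix a sample in which none of these events occurs. By \eqref{eq:own}, the numbers $E_{ij}=\phi_{a_i}(a_j)-q_{a_i}^-$ satisfy
\[
0\leq E_{ij}\leq\frac{\delta}{4m}\quad(i\neq j),\qquad E_{ii}\geq\delta.
\]
Since $m>|Z|+7$, the subspace in Lemma~\ref{lem:classes}(ii) contains a unit vector $\alpha$ with $\sum_j\alpha_j=0$ and $\sum_j\alpha_j\bar y_{a_j,i}=0$ for all $i\in Z$. Using \eqref{eq:phi} and $\|\alpha\|_1^2\leq m$, we obtain
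\[
\frac{3\delta}{4}\leq\sum_{i,j}\alpha_i\alpha_jE_{ij}=\sum_{i,j}\alpha_i\alpha_j\phi_{a_i}(a_j)\leq2m\Lambda^{-4}.
\]
This is impossible for large $\Lambda$. As (c) does not apply, the open elements have probability greater than $1/2$. The elements that are not flat therefore have probability at least $1/4$.

\smallskip\noindent\emph{Step 3: the random set detects one of these functions.}
Let $e$ be uniform among the elements that are not flat. Since (a) does not apply, the random set $U_e\setminus T$ is $(\kappa/4)$-spread. Also, $\rho\geq4C_0(\log\ell)/\kappa$. By Theorem~\ref{thm:spread}, with probability at least $0.9$ the set $R$ contains $U_e\setminus T$ for some $e$ that is not flat. Fix such $R$ and $e$.

Let $\mathcal E^-$ be the event that $a$ has the same value of $\Xi$ as some $a'$ with $\phi_e(a')\leq q_e^-$. Let $\mathcal E^+$ be the event that $a$ has the same value of $\hat y_R$ as some $a''$ with $\phi_e(a'')\geq q_e^+$. Both have probability at least $\theta$. They are disjoint, because otherwise $q_e^+-q_e^-=O(\Lambda^{-4})$ and $e$ would be flat.

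The event $\mathcal E^-\cap\mathcal E^+$ thus has probability zero under the joint law of $(\Xi,\hat y_R)$, and probability at least $\theta^2$ under the product of its marginals. The data processing inequality gives
\[
I(\Xi;\hat y_R)\geq-\log(1-\theta^2)\geq\theta^2.
\]
Averaging over $R$ yields $I(\Xi;\hat y_R\mid R)\geq0.9\,\theta^2\geq c\,\ell^{-8}$.
\end{proof}

\end{document}
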